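\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\vol}{vol}

\title{Reconstructing geometry from the self-intersection times of a Brownian path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a Brownian path can be recovered from its double times, that is, from the zero set of its distance matrix. On a complete recurrent Riemannian manifold of dimension at most three, the double times of one path determine both the manifold and the path up to isometry. If the clock is discarded as well, they still determine a closed three-manifold up to scale, and they determine the conformal embedding of the path in a surface if and only if the surface is recurrent. In Euclidean space we obtain a complete answer: Brownian motion in $\R^d$, observed up to time $T$, is determined by its double times exactly when $d=1$, or $d=2$ and $T=\infty$. The negative statements follow from a rotation of part of the path that preserves all double times and leaves the law absolutely continuous with respect to Wiener measure.
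\end{abstract}

\noindent\textbf{\textit{AMS subject classification:}} Primary 60J65, 58J65; secondary 60G17, 37A40, 30C62.

\section{Introduction}

A basic question about geometric data is how much of a space can be recovered from pairwise measurements on a sample. Gromov's reconstruction theorem \cite{Gromov} (see also \cite{Vershik}) shows that the distance matrix of an infinite independent sample determines a metric measure space. Often far less than the distance matrix is available. The recurrence plot of a trajectory \cite{EKR} records only which pairs of observations lie within a threshold $\epsilon>0$ of each other. Robinson and Thiel \cite{RT} asked how much information recurrences contain, and showed that under suitable assumptions they determine a dynamical system up to topological conjugacy.

The extreme form of this question has threshold zero. One observes a trajectory $\gamma$ only through the pairs $(s,t)$ with $\gamma_s=\gamma_t$. As a toy example, think of a long flexible chain for which we know which sites touch, and nothing about the sites that do not. These data are unchanged when a homeomorphism is applied to the ambient space. For a general curve they therefore say nothing about lengths or angles.

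For a random curve the situation can be different, because a homeomorphic image of a typical curve need not be typical. The best known instance is due to Duplantier, Miller and Sheffield \cite{DMS}: the pair of random trees that encodes the self-contacts of a space-filling SLE on a quantum surface determines its conformal embedding. For Brownian motion, reconstruction theorems are known from data that refer to the ambient space, such as a projected occupation measure \cite{PPPY} or the iterated integrals of the path \cite{LQ}. Double points exist in dimensions at most three \cite{DEK} and have been studied extensively (see \cite{MP}). However, we know of no result on whether they determine the path. The question does not seem to have been recorded as a conjecture in either direction.

In this article we answer it. Section~\ref{sec:frame} sets up the problem and the ergodic tools. Section~\ref{sec:pos} contains two reconstruction theorems. The first (Theorem~\ref{thm:timed}) states that on a complete recurrent manifold of dimension at most three, the zero set of the distance matrix of a Brownian path determines the whole matrix, and hence the manifold. The idea is to use short early pieces of the path as detectors for its later motion. The correlations between visits to two detectors reveal the heat kernel. The second (Theorem~\ref{thm:untimed}) uses only the order in which the contacts occur. Counting passages between two sets then reveals their capacity, and this recovers the conformal structure of a recurrent surface and the metric of a closed three-manifold up to scale.

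In Section~\ref{sec:neg} we show that recurrence cannot be dropped. A planar Brownian path has cut points \cite{Burdzy,Lawler}, and Beffara \cite{Beffara} proved that at some of them one half of the path can be turned through a small angle without meeting the other half. This alone does not rule out reconstruction, since the turned path might be recognizably atypical. We prove that the pivot can be chosen so that both paths are typical (Theorem~\ref{thm:pivot}). This yields the classification in $\R^d$ (Corollary~\ref{cor:euclid}) and a dichotomy for all surfaces (Corollary~\ref{cor:surf}). The proof of Theorem~\ref{thm:pivot} is deferred to the appendices.

\section{Framework}\label{sec:frame}

Let $M$ be a smooth connected Riemannian manifold without boundary, with dimension $d$, distance $d_M$ and volume measure $\vol$. Let $B$ be Brownian motion on $M$, with generator $\frac12\Delta$ and heat kernel $p_t(x,y)$, run up to its lifetime. We write $\pr_x$ for its law when started at $x$.

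\subsection{Double times as a descriptor}

\begin{definition}
The set of \emph{double times} of a continuous path $\gamma$ is
\[
\D(\gamma)=\{(s,t):\gamma_s=\gamma_t\}.
\]
We say that \emph{the double times determine $B$} if there is a set of paths of probability one in which any two paths with $\D(\gamma)=\D(\gamma')$ satisfy $\gamma'=\varphi\circ\gamma$ for an isometry $\varphi$.
\end{definition}

An \emph{arc} of $\gamma$ is a set $\gamma(I)$, where $I$ is a compact interval of positive length. A \emph{time change} is an increasing homeomorphism between time intervals. Note that
\begin{equation}\label{eq:read}
\gamma(I)\cap\gamma(J)\ne\emptyset\quad\Longleftrightarrow\quad \D(\gamma)\cap(I\times J)\neq\emptyset .
\end{equation}

\subsection{Ergodic averages along a recurrent path}

The manifold is \emph{recurrent} if $B$ visits every nonempty open set almost surely, and \emph{transient} otherwise; see \cite{Grig}. Closed manifolds, $\R$ and $\R^2$ are recurrent. In the rest of this section $M$ is recurrent. The lifetime is then infinite and the path is dense.

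The $\sigma$-finite measure $\m=\int\pr_x\,d\vol(x)$ is invariant under the time shifts $\theta_t$ and under time reversal on bounded intervals. The shift is conservative and ergodic. Hopf's ratio ergodic theorem (see \cite{Aaronson} and \cite[Ch.~X]{RY}) therefore gives the following. If $F,G$ are bounded, nonnegative, $\m$-integrable functionals and $\m(G)>0$, then
\begin{equation}\label{eq:hopf}
\frac{\int_0^TF(\theta_tB)\,dt}{\int_0^TG(\theta_tB)\,dt}\longrightarrow\frac{\m(F)}{\m(G)}\qquad(T\to\infty),
\end{equation}
and the denominator diverges. This holds $\pr_x$-almost surely for every $x$, because $B_1$ has a density.

For a compact set $K$, let $H_K^\delta$ be the event that the path meets $K$ during $[0,\delta]$. The next lemma says that arcs can serve as detectors.

\begin{lemma}\label{lem:hit}
For every compact $K$ and $\delta>0$ we have $\m(H^\delta_K)<\infty$. If $d\le3$, then almost surely every arc $K$ of $B$ satisfies $\m(H_K^\delta)>0$ for all $\delta>0$.
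\end{lemma}

\begin{proof}
Take a continuous $f\ge0$ with compact support and $f=1$ near $K$. Then $c=\inf_{x\in K}\E_x\int_0^1f(B_t)\,dt>0$, and the strong Markov property gives $c\,\m(H_K^\delta)\le(1+\delta)\int f\,d\vol$.

For the second claim, fix rationals $0<a<b$ and a compact set $A$. Let $\mu=\int_a^b1_A(B_t)\delta_{B_t}\,dt$ and $g=\int_0^\infty e^{-v}p_v\,dv$. By the Markov and semigroup properties,
\[
\E\iint g\,d\mu\,d\mu\le 2b\,\sup_{x\in A}\int_0^b\!\!\int_0^\infty e^{-v}p_{u+v}(x,x)\,dv\,du .
\]
This is finite for $d\le 3$, since $p_t(x,x)\le C(1+t^{-d/2})$ on $A$. Letting $A$ exhaust $M$, we see that every arc carries a nonzero measure of finite energy. It therefore has positive capacity and is hit with positive $\m$-measure \cite[\S2.2, \S4.2]{FOT}. Stationarity gives the claim for each $\delta$.
\end{proof}

\subsection{Crossing numbers}

For disjoint closed sets $K,L$, let $C_T(K,L)$ be the number of passages from $K$ to $L$ up to time $T$. That is, it is the largest $k$ for which there are $s_1<t_1<\dots<s_k<t_k\le T$ with $B_{s_i}\in K$ and $B_{t_i}\in L$. Put
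\[
\capa(K,L)=\inf\Big\{\int|\nabla u|^2d\vol:\ u\text{ Lipschitz},\ u=0\text{ near }K,\ u=1\text{ near }L\Big\}.
\]
Fix a continuous $f\geq 0$ with compact support and integral one, and let $a_T=\int_0^Tf(B_t)\,dt$. If $M$ is closed we take $f$ constant. The following is a version of the rate formula of transition path theory \cite{EVE}.

\begin{lemma}\label{lem:cross}
Let $K,L$ be disjoint closures of nonempty open sets with smooth boundaries, and suppose $M\setminus(K\cup L)$ is relatively compact. Then $C_T(K,L)/a_T\to\frac12\capa(K,L)$ almost surely.
\end{lemma}

\begin{proof}
Let $u$ be the continuous function that equals $0$ on $K$ and $1$ on $L$ and is harmonic elsewhere. Its energy is $\capa(K,L)$. By the It\^o--Tanaka formula,
\[
u(B_t)=u(B_0)+N_t+A^0_t-A^1_t,\qquad\langle N\rangle_t=\int_0^t|\nabla u|^2(B_s)\,ds,
\]
where $N$ is a martingale and $A^i$ is nondecreasing and grows only when $u(B)=i$. Thus $u(B)$ is a reflecting Brownian motion on $[0,1]$ run with the clock $\langle N\rangle$. A round trip of that process has mean duration $2$, so $C_T/\langle N\rangle_T\to\frac12$. By \eqref{eq:hopf}, $\langle N\rangle_T/a_T\to\capa(K,L)$.
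\end{proof}

\section{Characterizing manifolds via double times}\label{sec:pos}

In each theorem of this section, $\mathcal G_M$ denotes a set of paths on $[0,\infty)$ that depends only on $M$ and has probability one for every starting point.

\subsection{A reconstruction theorem for Brownian paths}

\begin{thm}[Reconstruction from double times]\label{thm:timed}
There are sets $\mathcal G_M$ with the following property. Let $M,M'$ be complete recurrent manifolds of dimension at most three, and let $\gamma\in\mathcal G_M$ and $\gamma'\in\mathcal G_{M'}$ satisfy $\D(\gamma)=\D(\gamma')$. Then there is a unique isometry $\varphi\colon M\to M'$ with $\gamma'=\varphi\circ\gamma$.
\end{thm}

\begin{remark}[No prior knowledge of the manifold]
The proof gives one formula for $d_M(B_a,B_b)$ in terms of $\D(B)$. It does not involve the dimension, the topology or the volume of $M$. The bound on the dimension is optimal, because for $d\ge4$ there are no double points.
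\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:timed}]
We use the following estimate, which is proved below.

\begin{lemma}\label{lem:kernel}
Let $0<\delta<s$, and let $K,L$ be compact with $\m(H^\delta_K)\,\m(H_L^\delta)>0$. Then
\[
\frac{\m(H_K^\delta\cap\theta_s^{-1}H_L^\delta)}{\m(H_K^\delta)\,\m(H_L^\delta)}
\]
lies between the minimum and the maximum of $p_t(x,y)$ over $x\in K$, $y\in L$ and $|t-s|\le\delta$.
\end{lemma}

Let $I,J$ be intervals with rational endpoints, and let $\delta<s$ be positive rationals. Put $K=B(I)$, $L=B(J)$ and $H^*=H^1_{B[0,1]}$. By Lemma~\ref{lem:hit}, $c=\m(H^*)$ is positive and finite. For an event $H$ write
\[
\rho(H)=\lim_{T\to\infty}\frac{\int_0^T1_H(\theta_tB)\,dt}{\int_0^T1_{H^*}(\theta_tB)\,dt}.
\]
Condition on the path up to a time beyond $I$, $J$ and $1$, and apply \eqref{eq:hopf} to the remainder. Almost surely $\rho(H)=\m(H)/c$ for each of the three events in Lemma~\ref{lem:kernel}. Let $\mathcal G_M$ consist of the dense paths for which this, and the conclusion of Lemma~\ref{lem:hit}, hold for all rational choices.

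By \eqref{eq:read}, these values of $\rho$ are functions of $\D(B)$. Now fix arbitrary times $a,b$. Let $I$ shrink to $a$ and $J$ to $b$, and let $\delta\to0$. Lemma~\ref{lem:kernel} and the continuity of the heat kernel give
\[
\frac{\rho(H_K^\delta\cap\theta_s^{-1}H_L^\delta)}{\rho(H_K^\delta)\,\rho(H_L^\delta)}\longrightarrow c\,p_s(B_a,B_b).
\]
Varadhan's formula \cite{Varadhan,Norris} states that $-2s\log p_s(x,y)\to d_M(x,y)^2$ as $s\to0$. The unknown constant $c$ disappears in this limit. Hence $\D(\gamma)=\D(\gamma')$ implies
\[
d_M(\gamma_a,\gamma_b)=d_{M'}(\gamma'_a,\gamma'_b)\qquad\text{for all }a,b\geq 0 .
\]
We finish with the extension step used for independent samples in \cite{Gromov,Vershik} and for ergodic sequences in \cite{vDB}. The map $\gamma_a\mapsto\gamma'_a$ is an isometry between dense subsets of complete spaces. It therefore extends uniquely to an isometry from $M$ onto $M'$.
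\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $h_K(y)=\pr_y(H_K^\delta)$. By time reversal, $\m(H_K^\delta;B_\delta\in dy)=h_K(y)\,d\vol(y)$. Let $T_K$ be the hitting time of $K$, and let $\nu_K$ be the image of $\m$, restricted to $H^\delta_K$, under $(\delta-T_K,B_{T_K})$. This is a measure on $[0,\delta]\times K$ of mass $\m(H_K^\delta)$. By the strong Markov property,
\[
h_K(y)\,d\vol(y)=\int\pr_x(B_u\in dy)\,\nu_K(du,dx).
\]
The same holds for $L$. The Markov property and the symmetry of $p$ now yield
\begin{align*}
\m(H_K^\delta\cap\theta_s^{-1}H_L^\delta)&=\iint h_K(y)\,p_{s-\delta}(y,z)\,h_L(z)\,d\vol(y)\,d\vol(z)\\
&=\iint p_{s-\delta+u+v}(x,x')\,\nu_K(du,dx)\,\nu_L(dv,dx').\qedhere
\end{align*}
\end{proof}

\subsection{Reconstruction without a clock}

We now suppose that the double times are known only up to a time change. The remaining information is purely topological. It is classical that hitting distributions determine a Markov process up to a time change \cite{BGM}. Here, however, the state space itself is unknown and only one path is given. A diffeomorphism is called \emph{conformal} if it preserves angles; it may reverse orientation.

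\begin{thm}[Reconstruction from the order of contacts]\label{thm:untimed}
There are sets $\mathcal G_M$ with the following property. Let $\gamma\in\mathcal G_M$ and $\gamma'\in\mathcal G_{M'}$, and suppose $\D(\gamma)=\D(\gamma'\circ\sigma)$ for a time change $\sigma$.
\begin{enumerate}
\item[(a)] If $M,M'$ are recurrent surfaces, then $\gamma'\circ\sigma=\varphi\circ\gamma$ for a conformal diffeomorphism $\varphi\colon U\to U'$ between dense open sets containing the two paths. If both surfaces are closed, then $U=M$ and $U'=M'$.
\item[(b)] If $M,M'$ are closed three-manifolds, then $\gamma'\circ\sigma=\varphi\circ\gamma$ for a bijection $\varphi\colon M\to M'$ that multiplies all distances by one constant.
\end{enumerate}
\end{thm}

\begin{remark}[Punctures are invisible]
The open sets in (a) are needed. Up to a time change, Brownian motions on the plane and on the sphere are the same process.
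\end{remark}

In both proofs we write $\tilde\gamma=\gamma'\circ\sigma$, and we let $\Gamma$ be the closure of $\{(\gamma_t,\tilde\gamma_t):t\ge0\}$ in $M\times M'$.

\begin{proof}[Proof of Theorem~\ref{thm:untimed}(a)]
\emph{Step 1: typical paths.} By recurrence and the support theorem, almost surely every curve in $M$ is uniformly approximated by reparametrized pieces of the path. The path is also nowhere locally constant. This has two consequences.
\begin{enumerate}
\item[(i)] Every round annulus in a coordinate disc contains an arc that separates its boundary circles.
\item[(ii)] If $\gamma_s$ and $\gamma_t$ lie in an open coordinate disc $O$, there are intervals $I\ni s$, $J\ni t$ and $I_0$ whose arcs lie in $O$, such that $\gamma(I_0)$ meets both $\gamma(I)$ and $\gamma(J)$.
\end{enumerate}
For (i), follow a curve that winds around the annulus and crosses itself transversally. For (ii), choose $I$ and $J$ short. Their arcs cross small annuli centred at $\gamma_s$ and $\gamma_t$, and we follow a curve in $O$ that makes such a loop in each of these annuli.

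Next, let $A$ be the ring between two nested Jordan curves in a coordinate disc, and let $C_T(A)$ count passages from one curve to the other. Normalize the conformal modulus by $\md\{1<|z|<r\}=\log r$, so that the capacity of $A$ is $2\pi/\md A$. By Lemma~\ref{lem:cross}, almost surely
\begin{equation}\label{eq:ring}
C_T(A)/a_T\longrightarrow\pi/\md A
\end{equation}
for a countable dense family of rings with smooth boundary. Crossing numbers are monotone in the ring, and the modulus is continuous under uniform convergence of the boundary curves \cite[Ch.~I]{LV}. Approximating from inside and outside, we obtain \eqref{eq:ring} for all such $A$ simultaneously. Let $\mathcal G_M$ be the set of dense paths that satisfy (i), (ii) and \eqref{eq:ring}.

\emph{Step 2: the homeomorphism.} Let $(y,y')\in\Gamma$, and let $O'$ be a relatively compact coordinate disc centred at $y'$. We claim that $y$ has a neighbourhood $O$ such that
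\begin{equation}\label{eq:cont}
\gamma_t\in O\quad\Longrightarrow\quad\tilde\gamma_t\in O'.
\end{equation}
Take two disjoint annuli in $O'$ centred at $y'$, and separating arcs $\tilde\gamma(I_1)$ and $\tilde\gamma(I_2)$ in them. By \eqref{eq:read}, the compact sets $\gamma(I_1)$ and $\gamma(I_2)$ are disjoint. Hence some coordinate disc $O\ni y$ misses one of them, say $\gamma(I_1)$.

As $(y,y')\in\Gamma$, there is $s$ with $\gamma_s\in O$ and with $\tilde\gamma_s$ surrounded by both annuli. Suppose $\gamma_t\in O$, and take the three intervals from (ii). By \eqref{eq:read}, their images under $\tilde\gamma$ form a connected set that contains $\tilde\gamma_s$ and $\tilde\gamma_t$ and misses $\tilde\gamma(I_1)$. This proves \eqref{eq:cont}.

Since $O'$ can be taken arbitrarily small, $\Gamma$ is the graph of a continuous map $\varphi$ on a set $U\subset M$. Since $\gamma$ is dense and $\overline{O'}$ is compact, $O\subset U$. Thus $U$ is open. By symmetry, $\varphi$ is a homeomorphism onto an open set $U'$. If both surfaces are closed, then $\Gamma$ is compact and both projections are onto.

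\emph{Step 3: conformality.} Let $O\subset U$ be a coordinate disc whose image lies in a coordinate disc. For a Jordan ring $A$ with closure in $O$, the crossings of $A$ by $\gamma$ are exactly the crossings of $\varphi(A)$ by $\tilde\gamma$. Apply \eqref{eq:ring} on both surfaces. It follows that $a'_{\sigma(T)}/a_T$ has a limit $\kappa\in(0,\infty)$, and that
\[
\md\varphi(A)=\kappa\,\md A .
\]
By exhaustion this holds for all ring domains with closure in $O$.

A sense-preserving homeomorphism of plane domains that increases no ring modulus by more than a factor $Q\ge 1$ is $Q$-quasiconformal, and $1$-quasiconformal maps are holomorphic \cite{GV}, \cite[Ch.~I]{LV}. We apply this with $Q=1$, after a reflection if necessary, to $\varphi$ if $\kappa\le1$ and to $\varphi^{-1}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:untimed}(b)]
\emph{Step 1: crossings between arcs.} We first extend Lemma~\ref{lem:cross} to arbitrary disjoint compact sets $K,L$. We have
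\[
C_T+C_S\circ\theta_T\le C_{T+S}\le C_T+C_S\circ\theta_T+1 .
\]
By the ergodic theorem, $C_T/T$ has an almost sure limit $\lambda(K,L)$, and $\E C_T\le\lambda(K,L)\,T\le\E C_T+1$ in the stationary regime. Let $K_n\downarrow K$ and $L_n\downarrow L$ be disjoint smooth compact neighbourhoods. By compactness, $C_T(K_n,L_n)\downarrow C_T(K,L)$, so $\lambda(K_n,L_n)\to\lambda(K,L)$. By definition, $\capa(K_n,L_n)\downarrow\capa(K,L)$. Therefore
\begin{equation}\label{eq:rate}
C_T(K,L)/T\longrightarrow\capa(K,L)/(2\vol M)\qquad\text{almost surely.}
\end{equation}

By the Markov property, \eqref{eq:rate} holds simultaneously for all disjoint arcs with rational time intervals. The limit is positive by Lemma~\ref{lem:hit}. Moreover $\capa(K\cup S,L)\le\capa(K,L)+\capa(S,L)$, and the last term tends to zero as $S$ shrinks to a point outside $L$. By monotonicity, \eqref{eq:rate} thus holds for all pairs of disjoint arcs. Let $\mathcal G_M$ be the set of dense paths with this property.

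The two paths have the same crossing numbers. Hence there is $c\in(0,\infty)$ such that, whenever the arcs are disjoint,
\begin{equation}\label{eq:caps}
\capa\big(\gamma(I),\gamma(J)\big)=c\,\capa\big(\tilde\gamma(I),\tilde\gamma(J)\big).
\end{equation}

\emph{Step 2: the Green function.} Let $G$ be the symmetric Green function of $-\Delta$ on $M$. It is continuous off the diagonal, and $G(x,y)\sim1/(4\pi d_M(x,y))$ near it. For smooth $K$ and $L$, Thomson's principle reads
\[
\frac1{\capa(K,L)}=\min_{\mu,\nu}\iint G\,d(\mu-\nu)\,d(\mu-\nu),
\]
where $\mu,\nu$ range over probability measures on $K,L$. Indeed, with $u$ as in Lemma~\ref{lem:cross}, the Cauchy--Schwarz inequality applied to $\int u\,d(\nu-\mu)=1$ gives one bound, and $\nu-\mu=-\Delta u/\capa(K,L)$ attains it.

Let $e(K)$ be the least energy of a probability measure on $K$. For $x\in K$ and $y\in L$ we get
\[
\big|\capa(K,L)^{-1}-e(K)-e(L)+2G(x,y)\big|\le2\operatorname*{osc}_{K\times L}G .
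\]
Take disjoint sets $K_i\ni x_i$, $1\le i\le4$, and form the sum of the quantities $\capa(K_i,K_j)^{-1}$ with the signs appearing in
\[
[x_1,x_2;x_3,x_4]=G(x_1,x_3)-G(x_1,x_4)-G(x_2,x_3)+G(x_2,x_4).
\]
The terms $e(K_i)$ cancel. The resulting inequality passes from smooth sets to arcs by decreasing limits. As the arcs shrink to the points $x_i$, the sum therefore tends to $-2[x_1,x_2;x_3,x_4]$. By \eqref{eq:caps}, for distinct points $x_i=\gamma_{t_i}$ and $x_i'=\tilde\gamma_{t_i}$,
\begin{equation}\label{eq:cr}
[x_1',x_2';x_3',x_4']=c\,[x_1,x_2;x_3,x_4].
\end{equation}

\emph{Step 3: the map.} Suppose $(y,y')$ and $(y,z')$ belong to $\Gamma$, with $y'\neq z'$. Fix $x_2,x_4\ne y$ with $x'_2,x_4'\notin\{y',z'\}$. Let $(x_1,x_1')\to(y,y')$ and $(x_3,x_3')\to(y,z')$. The left side of \eqref{eq:cr} stays bounded and the right side diverges, a contradiction. By symmetry and compactness, $\Gamma$ is the graph of a homeomorphism $\varphi\colon M\to M'$.

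By continuity, \eqref{eq:cr} holds for all distinct points with $x_i'=\varphi(x_i)$. Letting $x_3\to x_1$ gives $d_{M'}(\varphi(x_1),\varphi(x_3))/d_M(x_1,x_3)\to1/c$ for every $x_1$. Integrating along geodesics shows that $\varphi$ is $1/c$-Lipschitz and that $\varphi^{-1}$ is $c$-Lipschitz.
\end{proof}

\section{Application: Euclidean space and transient surfaces}\label{sec:neg}

\subsection{Methodology: an absolutely continuous pivot}

We identify $\R^2$ with $\mathbb C$. For a path $w$ on $[0,1]$ with $w_0=0$, a time $t$ and an angle $\vartheta$, let
\[
(\Phi_tw)_s=e^{i\vartheta}w_{s\wedge t}+(w_s-w_{s\wedge t}).
\]
This rotates the increments before time $t$ and keeps the later ones. It is the move used in the pivot algorithm for self-avoiding walks \cite{MS}. For deterministic $t$ it preserves Wiener measure. To preserve the double times as well, $t$ must be an exceptional random time, and then the law of the new path is the issue.

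\begin{thm}\label{thm:pivot}
There are $\vartheta\in(0,\pi)$, $r_0>0$ and a random pair $(W,\tau)$, with $W$ a planar path on $[0,1]$ and $\tau\in[\frac13,\frac23]$, such that the following hold.
\begin{enumerate}
\item[(i)] The laws of $W$ and of $\Phi_\tau W$ both have square integrable densities with respect to Wiener measure.
\item[(ii)] Almost surely $\D(\Phi_\tau W)=\D(W)$.
\item[(iii)] Almost surely $|W_s-W_\tau|\le2r_0$ for $s\le\tau$, $|W_s-W_\tau|\le5r_0$ for $s\ge\tau$, and $|W_1-W_\tau|\ge4r_0$.
\end{enumerate}
\end{thm}

The proof is given in Appendix~\ref{app:pivot}. The construction is local, so it can be inserted at the start of a longer path.

\begin{prop}\label{prop:neg}
Let $M$ have dimension two or three and contain an open set isometric to a Euclidean ball. Start $B$ from a law with a positive density, and observe it up to a time $T\in(0,\infty]$ or its lifetime. Suppose that $T<\infty$ or that $M$ is transient. Then every set of paths of probability one contains two distinct paths that have the same double times and coincide on an interval of positive length.
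\end{prop}

\begin{proof}
Take $W$ and $\Phi_\tau W$ from Theorem~\ref{thm:pivot}, translated so that they agree after time $\tau$. If $d=3$, give both the same independent third coordinate, a Brownian motion conditioned to oscillate by less than $r_0$. The two paths are distinct and have the same double times. Before $\tau$, both lie in the closed ball $A$ of radius $3r_0$ about the pivot point. Their common endpoint lies outside $A$.

Apply Brownian scaling so that the duration is less than $T$. Place the common endpoint uniformly and independently in a small ball. For a small enough scale, both paths and $A$ lie in the flat part of $M$. Each of the two paths then has a law that is absolutely continuous with respect to the law of $B$ on that time interval.

Continue both paths by the same Brownian motion. Absolute continuity persists by the Markov property. The continuation avoids $A$ with positive probability. This is clear if $T<\infty$. If $M$ is transient, the probability of never hitting $A$ is a nonzero nonnegative harmonic function on the connected set $M\setminus A$, and so it is positive. On this event the full paths have the same double times. Both belong almost surely to any prescribed set of probability one.
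\end{proof}

\subsection{Two classifications}

\begin{cor}\label{cor:euclid}
Let $0<T\le\infty$. The double times determine Brownian motion in $\R^d$ observed up to time $T$ if and only if $d=1$, or $d=2$ and $T=\infty$.
\end{cor}

\begin{proof}
By translation invariance the initial law is irrelevant. If $d\le2$ and $T=\infty$, apply Theorem~\ref{thm:timed}. If $d\geq4$, then $\D(B)$ is almost surely the diagonal \cite{DEK}.

Let $d=3$, or $d=2$ and $T<\infty$. Almost surely every arc affinely spans $\R^d$. An isometry relating the two paths of Proposition~\ref{prop:neg} fixes an arc pointwise, so it is the identity. But the paths are distinct.

Finally let $d=1$ and $T<\infty$, and let $\ell(x)$ be the occupation density. For almost every $x$ in the range, $\ell(x)>0$. By L\'evy's theorem \cite[Ch.~XII]{RY}, for almost every $x$ we have $\ell(x)=\lim_{\epsilon\to0}\sqrt{\pi\epsilon/2}\,N_\epsilon(x)$, where $N_\epsilon(x)$ counts the excursions from $x$ that last longer than $\epsilon$. Thus $\D(B)$ determines $\ell(B_t)$ for almost every $t$. It therefore determines the length of every arc, since
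\[
|B(I)|=\int_0^T1\{B_t\in B(I)\}\,\ell(B_t)^{-1}\,dt .
\]
The distance $|B_a-B_b|$ is the least length of $B(I)$ over intervals $I$ whose endpoints $s,t$ satisfy $(a,s),(b,t)\in\D(B)$.
\end{proof}

\begin{cor}\label{cor:surf}
Let $M$ be a surface, and start $B$ from a law with a positive density. The following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is recurrent.
\item[(ii)] There is a set of paths of probability one in which $\D(\gamma)=\D(\gamma'\circ\sigma)$, for a time change $\sigma$, implies $\gamma'\circ\sigma=\varphi\circ\gamma$ for a conformal diffeomorphism $\varphi$ between neighbourhoods of the two paths.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:untimed}(a) shows that (i) implies (ii). Suppose that $M$ is transient. A compactly supported conformal change of metric only changes the clock of $B$. We may thus assume that $M$ contains a flat disc and apply Proposition~\ref{prop:neg}.

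A conformal map $\varphi$ relating the two resulting paths fixes an arc pointwise. Almost surely no arc lies in a smooth curve. Locally, the fixed points of a holomorphic or antiholomorphic map other than the identity are discrete or lie in a smooth curve. Hence $\varphi$ is the identity on the component of its domain that contains the path, a contradiction.
\end{proof}

\begin{remark}[What is not covered]
When the clock is retained, our obstruction needs a flat region. We do not decide whether the double times determine the path on a transient manifold with no local symmetries. We also do not extend Theorem~\ref{thm:untimed}(b) to noncompact manifolds.
\end{remark}

\appendix

\section{Proof of Theorem~\ref{thm:pivot}}\label{app:pivot}

We use a second moment argument over scales, as in Lawler's study of cut times \cite{Lawler}. The weights are normalized so that the same estimate applies before and after the rotation.

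Let $S_+=\{z\neq0:|\arg z|<\pi/4\}$ and $V_+=\{z\neq0:|\arg z|<\pi/8\}$, and put $S_-=-S_+$ and $V_-=-V_+$. Consider two paths $X,Y$ started on the circle of radius $r/R$ and stopped on the circle of radius $r$. Given $\delta,h>0$, we call the pair \emph{good} if:
\begin{enumerate}
\item[(G1)] $|a-b|>\delta\max(|a|,|b|)$ for all points $a$ of $X$ and $b$ of $Y$;
\item[(G2)] both paths stay in $\{|z|>e^{-1/2}r/R\}$, and within $\{|z|\le er/R\}\cup\{|z|\ge r/e\}$ the path $X$ stays in $S_+$ and the path $Y$ stays in $S_-$;
\item[(G3)] $X$ ends in $V_+$ and $Y$ ends in $V_-$;
\item[(G4)] both durations lie in $(hr^2,r^2/h)$.
\end{enumerate}
The following lemma is proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:block}
There are $R>e^6$ and $\delta,h\in(0,\frac13)$ with the following property. Two independent planar Brownian motions, started at arbitrary points of $\overline{V_+}$ and $\overline{V_-}$ on the inner circle, form a good pair with probability at least $p=R^{-3/2}$.
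\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
\emph{Step 1: weights.} Put $r_0=\sqrt{h/12}$ and $r_k=r_0R^{-k}$. Choose $\vartheta\in(0,\pi)$ with $|e^{i\vartheta}-1|<\delta$. Let $W$ be a two-sided planar Brownian motion with $W_0=0$. For $t\in[\frac13,\frac23]$ set
\[
X^t_s=W_{t-s}-W_t,\qquad Y^t_s=W_{t+s}-W_t .
\]
These are independent Brownian motions. Let $\mathcal F^t_k$ be generated by the two paths, each stopped on reaching radius $r_k$. Fix $n\geq 1$ and define the following events.
\begin{itemize}
\item $E_n^t$: the paths $X^t$ and $Y^t$ first reach radius $r_n$ in $V_+$ and $V_-$ respectively, and both do so within time $r_n^2/h$.
\item $E_k^t$, for $0\le k<n$: the pieces between the hitting times of the radii $r_{k+1}$ and $r_k$ start in $V_+$ and $V_-$ and form a good pair.
\item $E^t_{-1}$: the paths reach radius $r_0$ in $V_+$ and $V_-$ within time $\frac16$. Afterwards $X^t$ stays in $S_+\cap\{e^{-1/2}r_0<|z|<2r_0\}$ until time $t$, and $Y^t$ stays in $S_-\cap\{e^{-1/2}r_0<|z|<5r_0\}$ until time $1-t$. Finally, $|Y^t_{1-t}|>4r_0$.
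\end{itemize}
With the convention $0/0=0$, let
\[
w_n^t=\frac{1_{E_n^t}}{\pr(E_n^t)},\qquad w_k^t=\frac{1_{E_k^t}}{\pr(E_k^t\mid\mathcal F^t_{k+1})}\quad(-1\le k<n),\qquad Z^t_j=\prod_{k=j}^nw_k^t ,
\]
and write $Z^t=Z^t_{-1}$. Constants $C$ below do not depend on $n$ or $t$.

By Lemma~\ref{lem:block}, $w_k^t\le1/p$ for $0\le k<n$. By scaling and the support theorem, $w^t_n$ and $w^t_{-1}$ are at most $C$. If $j\ge0$ and $Z^t_j\neq0$, both paths reach radius $r_j$ in $V_\pm$ within time $2r_j^2/h\le\frac16$. Consequently $\E Z_j^t=1$ for all $-1\le j\le n$. Moreover, for $j\geq 0$ the variable $Z_j^t$ depends only on the increments of $W$ within time $2r_j^2/h$ of $t$, and $Z^t$ depends only on $W|_{[0,1]}$.

\emph{Step 2: second moment.} Let $t<t'$ and $\Delta=t'-t$. We claim that
\begin{equation}\label{eq:two}
\E[Z^tZ^{t'}]\le C\Delta^{-3/4}.
\end{equation}
Let $j\ge0$ be minimal with $4r_j^2/h\le\Delta$. Then $p^{-j}=R^{3j/2}\le C\Delta^{-3/4}$. If $j>n$, use $Z^{t'}\le Cp^{-j}$ and $\E Z^t=1$.

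Otherwise $Z_j^t$ and $Z_j^{t'}$ are independent. Fix an integer $q\ge1$ with $R^{2(q-1)}\geq8/h^2$. If $j<q$, the product of all remaining weights is bounded, and \eqref{eq:two} follows. If $j\ge q$, then
\[
Z^tZ^{t'}\le Cp^{-j-q}\Big(1_{E^t_{j-q}}Z_j^tZ_j^{t'}\Big)\prod_{k=-1}^{j-q-1}w^t_k .
\]
By minimality of $j$ we have $hr_{j-q}^2\ge2\Delta$. So on $E^t_{j-q}$, condition (G4) forces $Y^t$ to reach radius $r_{j-q}$ after time $2\Delta$. The variable $Z_j^{t'}$ depends only on increments in $[t,t+2\Delta]$. Hence the bracket is $\mathcal F^t_{j-q}$-measurable. The conditional expectation of the last product given $\mathcal F^t_{j-q}$ is at most one, and $\E[Z_j^tZ_j^{t'}]=1$. This proves \eqref{eq:two}.

Let $\widetilde Z^t$ be the same functional evaluated at $(e^{-i\vartheta}X^t,Y^t)$, so that $\widetilde Z^t(W)=Z^t(\Phi_t^{-1}W)$. This pair has the same law as $(X^t,Y^t)$ and generates the same $\sigma$-algebras $\mathcal F_k^t$. Its weights depend on the same windows of increments. Thus \eqref{eq:two} also holds for $\widetilde Z$.

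\emph{Step 3: the limit.} Let $Q_n$ be the probability measure $3Z^t(W)\,d\pr\,dt$ on $C([0,1],\mathbb C)\times[\frac13,\frac23]$. Each $\Phi_t$ preserves Wiener measure. Under $Q_n$, the paths $W$ and $\Phi_tW$ therefore have densities
\[
3\int_{1/3}^{2/3} Z^t\,dt\qquad\text{and}\qquad 3\int_{1/3}^{2/3}\widetilde Z^t\,dt .
\]
By \eqref{eq:two}, these are bounded in $L^2(\pr)$ uniformly in $n$. In particular $(Q_n)$ is tight. Let $(W,\tau)$ be distributed according to a subsequential weak limit. The map $(w,t)\mapsto\Phi_tw$ is continuous. So for bounded continuous $F$, both $|\E F(W)|$ and $|\E F(\Phi_\tau W)|$ are at most $C\|F\|_{L^2(\pr)}$. This proves (i). The conditions in (iii) are closed and hold under every $Q_n$.

For (ii), suppose $Z^t\ne0$. Let $a=W_s-W_t$ and $b=W_u-W_t$, where $0\le s\le t\le u\le1$. We check that
\begin{equation}\label{eq:sep}
|a-b|\ge\delta\max(|a|,|b|)-2r_n .
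\end{equation}
This is clear if one of the points comes from stage $n$, since its modulus is then at most $r_n$. It is also clear if the two moduli differ by a factor of at least $e^{1/2}$, since $\delta<1-e^{-1/2}$. In the remaining case, (G2) shows that the points come from the same stage or from adjacent stages. If they come from the same stage $k\ge0$, use (G1). Otherwise (G2) and the definition of $E^t_{-1}$ give $a\in S_+$ and $b\in S_-$, so that $|a-b|\geq\max(|a|,|b|)$.

Passing to the limit, \eqref{eq:sep} holds almost surely for $(W,\tau)$ without the term $2r_n$. Since $|e^{i\vartheta}-1|<\delta$, each of the equations $a=b$ and $e^{i\vartheta}a=b$ is then equivalent to $a=b=0$. Hence the pivot preserves the double times that straddle $\tau$. It preserves the others because it moves each half of the path rigidly.
\end{proof}

\section{Auxiliary statements}\label{app:aux}

We use the value of the planar intersection exponent, due to Lawler, Schramm and Werner \cite{LSW}. Two independent planar Brownian motions, started uniformly on the unit circle and stopped at radius $e^n$, are disjoint with probability
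\begin{equation}\label{eq:lsw}
e^{-5n/4+o(n)}.
\end{equation}
Lemma~\ref{lem:block} is a separation estimate of the kind introduced in \cite{Lawler}. We derive the form we need directly from \eqref{eq:lsw}.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
By conformal invariance we may work on the cylinder with coordinates $(s,\alpha)=(\log|z|,\arg z)$, as long as durations are ignored.

\emph{Step 1: excursions.} An \emph{excursion of height $n$} is a path whose first coordinate is a three-dimensional Bessel process from $0$ stopped at $n$, and whose second coordinate is an independent Brownian motion on the circle with uniform start. We use three standard facts \cite[Chs.~VI, VII, XII]{RY}.
\begin{enumerate}
\item[(a)] For Brownian motion started uniformly on level $0$ and stopped at level $n$, the part after the last visit to level $0$ is such an excursion.
\item[(b)] The excursion law is invariant under time reversal combined with $s\mapsto n-s$.
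\item[(c)] Up to its first visit to level $n-1$, the path is an excursion of height $n-1$. Afterwards it is Brownian motion conditioned to reach $n$ before $0$, an event of probability $(n-1)/n$.
\end{enumerate}
Let $\pi_n$ be the probability that two independent excursions of height $n$ are disjoint. By (a) and \eqref{eq:lsw}, $\pi_n\ge e^{-5n/4-o(n)}$. It follows that $\pi_{n-1}\le e^2\pi_n$ for infinitely many $n$. We consider only such $n$.

\emph{Step 2: separated ends.} Call the pair \emph{crowded at the top} if one path comes within $\epsilon<1$ of the endpoint of the other. This event involves only the parts after the first visits to level $n-1$. Points are polar, so by (c) its conditional probability tends to zero with $\epsilon$, uniformly in $n$ and in the positions at level $n-1$.

We can therefore fix $\epsilon$, independent of $n$, such that the pair is disjoint and crowded at the top with probability at most $\pi_{n-1}/(4e^2)\le\pi_n/4$. By (b), the same bound holds at the bottom. Thus the excursions are disjoint and crowded at neither end with probability at least $\pi_n/2$.

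\emph{Step 3: attaching the ends.} Put $N=n+6$, and shift the excursions so that they run from level $3$ to level $N-3$. Let $x\in\overline{V_+}$ and $y\in\overline{V_-}$ lie on level $0$. Given points $z,z'$ on level $3$ at distance at least $\epsilon$, choose disjoint bounded domains $D\ni x,z$ and $D'\ni y,z'$ in $\{s>-\frac12\}$ such that:
\begin{itemize}
\item within $\{s\le1\}$ they lie in $S_+$ and $S_-$ respectively;
\item within $\{s\ge3\}$ they lie at distance less than $\epsilon/2$ from $z$ and $z'$ respectively.
\end{itemize}
The set of configurations $(x,y,z,z')$ is compact. The domains can therefore be chosen so that their Green functions satisfy $G_D(x,z)\ge c$ and $G_{D'}(y,z')\ge c$, where $c>0$ depends only on $\epsilon$.

Consider Brownian motion from $x$, and its last visit to level $3$ before it reaches level $N-3$. By the last-exit decomposition, the probability that this visit is in $dz$ and that the earlier path stays in $D$ is $G_D(x,z)\,dz/(2n)$. The subsequent path is a conditionally independent excursion from $z$. The same applies to the motion from $y$.

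At the top, choose disjoint corridors from the two endpoints to $V_+$ and $V_-$ on level $N$. We require them to stay within $\epsilon/2$ of the endpoints in $\{s\le N-3\}$, and to stay in $S_+$ and $S_-$ in $\{s\ge N-1\}$. By the strong Markov property and compactness, the two motions follow these corridors with probability bounded below in terms of $\epsilon$.

If the excursions are disjoint and crowded at neither end, the assembled paths are disjoint and satisfy (G2) and (G3) with $R=e^N$. Uniformly in $x$ and $y$, this has probability at least $c'n^{-2}\pi_n$. For a large admissible $n$ this exceeds $R^{-3/2}$. Fix such an $n$.

\emph{Step 4: choice of $\delta$ and $h$.} Return to the plane. As $\delta=h\downarrow0$, the event that the pair is good increases to the event that the paths are disjoint and satisfy (G2) and (G3). Conditions (G1)--(G4) are open, and the exit times are almost surely continuous under translations of the paths. By Fatou's lemma, the probability of being good is lower semicontinuous in $(x,y)$. By compactness, it exceeds $R^{-3/2}$ for all $(x,y)$ once $\delta=h$ is small enough.
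\end{proof}

\begin{thebibliography}{99}
\bibitem{Aaronson} J. Aaronson. \emph{An Introduction to Infinite Ergodic Theory}. Amer. Math. Soc., 1997.
\bibitem{Beffara} V. Beffara. On conformally invariant subsets of the planar Brownian curve. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003).
\bibitem{BGM} R. M. Blumenthal, R. K. Getoor and H. P. McKean. Markov processes with identical hitting distributions. \emph{Illinois J. Math.} 6 (1962).
\bibitem{Burdzy} K. Burdzy. Cut points on Brownian paths. \emph{Ann. Probab.} 17 (1989).
\bibitem{vDB} A. van Delft and A. J. Blumberg. A statistical framework for analyzing shape in a time series of random geometric objects. arXiv:2304.01984.
\bibitem{DMS} B. Duplantier, J. Miller and S. Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427 (2021).
\bibitem{DEK} A. Dvoretzky, P. Erd\H{o}s and S. Kakutani. Double points of paths of Brownian motion in $n$-space. \emph{Acta Sci. Math. (Szeged)} 12 (1950).
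\bibitem{EVE} W. E and E. Vanden-Eijnden. Towards a theory of transition paths. \emph{J. Stat. Phys.} 123 (2006).
\bibitem{EKR} J.-P. Eckmann, S. O. Kamphorst and D. Ruelle. Recurrence plots of dynamical systems. \emph{Europhys. Lett.} 4 (1987).
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.
\bibitem{GV} F. W. Gehring and J. V\"ais\"al\"a. On the geometric definition for quasiconformal mappings. \emph{Comment. Math. Helv.} 36 (1961).
\bibitem{Grig} A. Grigor'yan. Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. \emph{Bull. Amer. Math. Soc.} 36 (1999).
\bibitem{Gromov} M. Gromov. \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}. Birkh\"auser, 1999.
\bibitem{Lawler} G. F. Lawler. Hausdorff dimension of cut points for Brownian motion. \emph{Electron. J. Probab.} 1 (1996).
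\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner. Values of Brownian intersection exponents II: Plane exponents. \emph{Acta Math.} 187 (2001).
\bibitem{LV} O. Lehto and K. I. Virtanen. \emph{Quasiconformal Mappings in the Plane}, 2nd ed. Springer, 1973.
\bibitem{LQ} Y. Le Jan and Z. Qian. Stratonovich's signatures of Brownian motion determine Brownian sample paths. \emph{Probab. Theory Related Fields} 157 (2013).
\bibitem{MS} N. Madras and A. D. Sokal. The pivot algorithm: a highly efficient Monte Carlo method for the self-avoiding walk. \emph{J. Stat. Phys.} 50 (1988).
\bibitem{MP} P. M\"orters and Y. Peres. \emph{Brownian Motion}. Cambridge Univ. Press, 2010.
\bibitem{Norris} J. R. Norris. Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds. \emph{Acta Math.} 179 (1997).
\bibitem{PPPY} R. Pemantle, Y. Peres, J. Pitman and M. Yor. Where did the Brownian particle go? \emph{Electron. J. Probab.} 6 (2001).
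\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.
\bibitem{RT} G. Robinson and M. Thiel. How much information about a dynamical system do its recurrences contain? arXiv:0706.4032.
\bibitem{Varadhan} S. R. S. Varadhan. On the behavior of the fundamental solution of the heat equation with variable coefficients. \emph{Comm. Pure Appl. Math.} 20 (1967).
\bibitem{Vershik} A. M. Vershik. Random metric spaces and universality. \emph{Russian Math. Surveys} 59 (2004).
\end{thebibliography}

\end{document}
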